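# Exact phase diagram and direct transitions of interacting driven Ising chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disordered, periodically driven Ising chains are expected to have four localized phases. With interactions, the evidence for them is numerical or perturbative, and thermalization is thought to preempt the transitions. We determine the phase diagram rigorously for two interacting chains whose couplings are very broadly distributed on a logarithmic scale. All four phases occur, with order in every Floquet eigenstate and at all times. Any two of them meet at a direct transition, where the chain stays localized. We obtain the critical exponent of the autocorrelation and the essential singularity of the order parameter. No assumption on level statistics is made.

**Introduction:** Can an interacting driven system pass from one ordered phase to another without heating up? Khemani, Lazarides, Moessner and Sondhi [1] argued that many-body localization (MBL) protects eigenstate order [2] under periodic driving. They identified four Ising phases: the paramagnet (PM), the spin glass (SG), the time-crystalline [3,4] π-SG, and the 0π-PM. Their evidence with interactions was numerical, and they left the fate of the critical region open.

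Later work suggests a negative answer. Renormalization arguments predict infinite-randomness critical points [5,6], but these appear unstable to resonances and avalanches [7,8]. It has been conjectured that a thermal phase always separates distinct MBL phases [9].

Rigorous work has not reached this question. Prethermal bounds protect driven order for a finite time [10]. Static MBL follows from an unproven hypothesis on level spacings [11–13]. The closest result is that of Borgnia *et al.* [13], who remove this hypothesis for a static chain with heavy-tailed weak bonds and no Ising symmetry. The strategy of letting weak links outrun the many-body level spacing appears there. Lévy-distributed logarithmic couplings were studied for static Ising ground states in Ref. [14], and mixtures of near-zero and near-perfect pulses in Ref. [6].

Here we show that for sufficiently broad disorder the answer is yes. We first define the drives and state the result. We then prove that the conserved quantities of a well-isolated region survive in a chain of any length. This reduces the phases and their transitions to a solvable problem about record values of the disorder.

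**Driven Ising Chains:** On an open chain of $L$ spins, treat fields and bonds as the odd and even *links* of one sequence:

$$g_{2i-1}=\sigma^z_i,\quad g_{2i}=\sigma^x_i\sigma^x_{i+1},\qquad Q_{2i-1}=\sigma^x_i,\quad Q_{2i}=\prod_{j\le i}\sigma^z_j .$$

Adjacent $g$'s anticommute and all others commute. The operator $Q_a$ anticommutes with $g_a$ and commutes with every other $g_b$. For an interval $I$ of links, $\mathcal A_I$ is the algebra generated by the $g_a$ with $a\in I$. It has dimension $2^{|I|}$ and is Ising symmetric.

Each link independently receives a bit $s_a$ and a *depth* $y_a\ge1$; we call these the link data. The parity and the bit define the link's *type* $t$, named after the phase it favors:

| | $s=0$ | $s=1$ |
|---|---|---|
| odd link | SG | π-SG |
| even link | PM | 0π-PM |

On links of the appropriate parity,

$$\mathbb P(\text{type }t,\ y_a>y)=c_t\,y^{-\alpha_t},\qquad y\ge1,$$

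where $\alpha_t,c_t>0$ and the $c_t$ in each row sum to one. **We assume $\alpha=\min_t\alpha_t<1$.** The two pulses of the drive are

$$U_z=e^{-i\sum_{a\text{ odd}}J_ag_a},\qquad U_x=e^{-i\sum_{a\text{ even}}J_ag_a},\qquad J_a=\tfrac\pi2 s_a+w(y_a)\xi_a ,$$

with independent $\xi_a$ uniform on $[-1,1]$. An interaction is limited by the weakest link it spans, through $w_I=\min_{a\in I}w(y_a)$. Fix any $0<\lambda\le1$ and $\kappa>0$.

*Model A (generic interactions).* Here $w(y)=e^{-y}$ and

$$U=\Big(\prod_I W_I\Big)U_xU_z ,$$

with the intervals in any fixed order. Given the link data, the $W_I$ are independent Haar unitaries of $\mathcal A_I$, conditioned on $\|W_I-1\|\le\rho_I=\lambda e^{-\kappa|I|}w_I$. For each $I$ one may insert one further gate from $\mathcal A_I$, independent of the $W$'s and within $\Lambda\rho_I$ of the identity, for any fixed $\Lambda$.

*Model B (nearest neighbors).* Here the disorder is broader, $w(y)=\exp(-e^y)$, and the interaction is of the kind used in Ref. [1]:

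$$U=U_xU_z\,e^{-i\sum_iJ^z_i\sigma^z_i\sigma^z_{i+1}},\qquad J_i^z=\lambda\, w_{[2i-1,2i+1]}\,\xi_i' .$$

The $\xi'_i$ are further independent variables, uniform on $[-1,1]$.

**Eigenstate Order:** Write $O(n)=U^{-n}OU^n$. For a link $a$ with the parity of $t$, define

$$m_t(N)=\lim_{L\to\infty}\mathbb E\,\Big\|\frac1N\sum_{n=0}^{N-1}(-1)^{s_tn}Q_a(n)\Big\|_2^2,\qquad m_t=\lim_{N\to\infty}m_t(N).$$

Here $\|O\|_2^2=2^{-L}\operatorname{Tr}O^\dagger O$, and the chain grows in both directions. Thus $m_t$ is the weight of the delta peak at frequency $s_t\pi$ in the spectral function of a spin or dual spin. Our results hold for every choice of $a$.

**Theorem.** *The following hold in both models, for every $\varepsilon>0$.*

*(i) Localization. Almost surely, each link lies in arbitrarily long intervals $I$ with the following property. In any chain containing $I$ and its two end links, with probability at least $1-\varepsilon$ given the link data, there are minimal projections $\Pi_j\in\mathcal A_I$ with $\sum_j\Pi_j=1$ and $\sup_n\|\Pi_j(n)-\Pi_j\|\le\varepsilon$. Every Floquet eigenstate then has $\langle\Pi_j\rangle\ge1-\varepsilon$ for some $j$.*

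*(ii) Phase diagram. We have $m_t>0$ if and only if $\alpha_t$ is strictly smaller than the other three exponents. In that case there is $p>0$ such that, for links with the parity of $t$, each of the following has probability at least $p$:*

$$\sup_n\|Q_a(n)-(-1)^{s_tn}Q_a\|\le\varepsilon\quad\text{in the infinite chain},\tag{1}$$

$$|\langle Q_aQ_b\rangle|\ge1-\varepsilon\quad\text{in every Floquet eigenstate}.\tag{2}$$

*In (2), $a$ and $b$ are any sufficiently distant links of a finite chain. For the opposite parity, the largest eigenstate value of $|\langle Q_aQ_b\rangle|$ tends to zero in probability as $L\to\infty$ and then $|a-b|\to\infty$.*

*For the remaining statements let $\alpha_t=\alpha$ and $\alpha_{t'}=\alpha(1+\delta)$, with the other two exponents fixed above $\alpha$. Put*

$$q=\frac{c_{t'}}{c_t+c_{t'}},\qquad \theta(q)=q+\tfrac12-\tfrac12\sqrt{1+4q(1-q)} .$$

*(iii) Critical decay. At $\delta=0$, $m_t(N)=Y^{-\alpha\theta(q)+o(1)}$, where $Y=\log N$ in Model A and $Y=\log\log N$ in Model B.*

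*(iv) Onset of order. As $\delta\downarrow0$,*

$$m_t=\exp\Big[-\frac{K(q)+o(1)}{\delta}\Big],\qquad K(q)=\int_0^q\frac{\theta(v)\,dv}{v(1-v)} .$$

For equal weights, $\theta=1-1/\sqrt2$ and $K=\frac32\log2-\frac\pi4$. Since (1) is an operator-norm bound, such a spin in the π-SG reverses in every period forever, up to an error $\varepsilon$, whatever the initial state.

Below, $C$ and $c$ are positive constants independent of $L$ and of the scale considered.

**Cuts and Cells:** Up to a phase, $U$ is a product of the operators $g_a^{s_a}$ and of small gates. The small gates whose interval contains $a$ have total distance at most $Cw(y_a)$ from the identity. Hence

$$\|Q_a(1)-(-1)^{s_a}Q_a\|\le Cw(y_a).\tag{3}$$

For $I=(l,r)$, form $V_I$ by keeping, in order, the small gates inside $I$ and the factors $g_a^{s_a}$ with $l\le a\le r$. If $O\in\mathcal A_I$, or $O=Q_a$ with $a\in I$, then

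$$\|O(n)-V_I^{-n}OV_I^n\|\le Cn\|O\|\,[w(y_l)+w(y_r)].\tag{4}$$

To see this, delete the small gates that span $l$ or $r$. The gates of $V_I$ preserve the spaces $\mathcal A_I$ and $Q_a\mathcal A_I$, and all other remaining gates commute with them. The same bound holds for part of a period. A chain end counts as a link with $w=s=0$. Equation (4) also gives the infinite-volume limits used above.

Fix $\alpha<\beta<\gamma<1$. Call $I=(l,r)$ a *$Y$-cell of type $t$* if both ends have type $t$ and depth at least $Y$, while all interior depths are at most $Y-Y^\gamma$. Call it *regular* if, for each integer $k\ge0$, it lies in an interval $I_k$ of length at most $2(Y+k)^\beta$ whose ends have depth at least $2(Y+k)$.

For a cell, $\mathcal A_I$ is a direct sum of two $d\times d$ matrix algebras. Its center is generated by the parity

$$P_I=Q_lQ_r=g_{l+1}g_{l+3}\cdots g_{r-1}.$$

Since $s_l=s_r$, $V_I$ commutes with $P_I$. It therefore acts on $\mathcal A_I$ as an inner automorphism.

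**Proposition.** *Fix the link data, and let $I$ be a regular $Y$-cell of type $t$. In any chain containing $[l,r]$, the following hold outside an event of probability $\epsilon_Y=Ce^{-cY^\gamma}$.*

*(a) If $O\in\mathcal A_I$ commutes with $V_I$, then $\sup_n\|O(n)-O\|\le\epsilon_Y\|O\|$.*

*(b) If $t'\ne t$, $a\in I$ has the parity of $t'$, and $N\ge1/w(Y)$, then*

$$\Big\|\frac1N\sum_{n<N}(-1)^{s_{t'}n}Q_a(n)\Big\|\le\epsilon_Y .$$

A cell thus locks its two ends together forever, and it destroys the other three orders inside it.

**Level Dynamics:** The main tool controls time averages without a lower bound on level spacings. Write $M_NS=N^{-1}\sum_{n<N}S(n)$, and let $\|\cdot\|_F$ be the Frobenius norm.

**Lemma 1.** *Let $V$ be a unitary on $\mathbb C^D$ and $S$ a Hermitian involution. For evolution by $Ve^{-i\tau S}$, or by $e^{-i\tau S}V$,*

$$\frac1{2\pi}\int_0^{2\pi}\|M_NS-M_\infty S\|_F^2\,d\tau\le\frac{12\pi D^2}{N}.$$

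*Proof.* The two cases are conjugate by $e^{-i\tau S}$. Choose eigenvalues $e^{-i\phi_j(\tau)}$ and orthonormal eigenvectors analytically [15], and take $\phi_{jk}=\phi_j-\phi_k$ in $(-\pi,\pi]$. Differentiating the eigenvalue equation shows that $S_{jk}=0$ between distinct degenerate branches. It also gives the standard level equations [16]

$$\phi_j'=S_{jj},\qquad \phi_j''=\sum_{k:\,\phi_{jk}\ne0}|S_{jk}|^2\cot(\phi_{jk}/2).$$

For $0<\omega\le1$, choose a smooth even periodic $f$ with $f''\ge-1$ everywhere and $f''\ge\omega^{-1}-1$ on $[-\omega,\omega]$. Put $F(\tau)=\sum_{j,k}f(\phi_{jk})$ and $\Phi(x)=\sum_kf'(x-\phi_k)$. Then

$$F''=\sum_{j,k}f''(\phi_{jk})(S_{jj}-S_{kk})^2+\sum_{\phi_{jk}\ne0}|S_{jk}|^2\cot\frac{\phi_{jk}}2\,[\Phi(\phi_j)-\Phi(\phi_k)].$$

We have $\Phi'\ge-D$ everywhere, and $\Phi'\ge\omega^{-1}-D$ within $\omega$ of an eigenphase. Also, $x\cot(x/2)$ lies in $[0,2]$ for $|x|\le\pi$ and exceeds $1$ for $|x|\le1$. Since $\sum_{j,k}|S_{jk}|^2=D$,

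$$F''\ge\frac{\mu(\omega)}\omega-6D^2,\qquad \mu(\omega)=\sum_{0<|\phi_{jk}|\le\omega}|S_{jk}|^2 .$$

The function $F$ is periodic, so the $\tau$-average of $\mu(\omega)$ is at most $6D^2\omega$. For $\omega>1$ this bound is trivial. Finally,

$$\|M_NS-M_\infty S\|_F^2\le\int\min\{1,(\pi/N\omega)^2\}\,d\mu(\omega),$$

and integration by parts gives the claim. ∎

To apply this to Model A, put $\eta=2^{-|I|}\rho_I$. Enlarging the ball $\|W-1\|\le\rho_I$ to radius $\rho_I+\eta$ multiplies its Haar volume by at most a constant. Indeed, in Weyl's integration formula the eigenphases are rescaled by at most $1+2\eta/\rho_I$, and the group has dimension $2^{|I|}$.

Haar invariance now gives, for any $G\ge0$ and any Hermitian involution $S\in\mathcal A_I$,

$$\mathbb E\,G(W_I)\le\frac C\eta\sup_W\int_{-\eta}^{\eta}G(We^{-i\tau S})\,d\tau,\tag{5}$$

where $W$ ranges over the unitaries of $\mathcal A_I$.

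**Lemma 2.** *Let $I$ be a cell and $V\in\mathcal A_I$ a fixed unitary. The probability that some eigenphase difference of $VW_I$ lies within $\omega$ of $\pi$ is at most $Cd^4\omega/\eta$.*

*Proof.* Pick a pair of eigenphases. In Weyl coordinates, vary one of them and fix all other coordinates. The Haar density is then a nonnegative trigonometric polynomial $h$ of degree less than $d$. Since $\eta\le1/d$, Markov's polynomial inequality gives

$$h(x)\le Cd^2\eta^{-1}\int_{x-\eta}^{x+\eta}h .$$

The offending values of $x$ have total length at most $2\omega$. Moving any of them by at most $\eta$ keeps $W_I$ in the enlarged ball. Integrating over the other coordinates gives probability at most $Cd^2\omega/\eta$ for this pair. Sum over pairs. ∎

**Floquet Localization:** We now prove the Proposition. We may assume that $Y$ is large.

*Model A, part (a).* Cyclically reorder the gates so that $W_I$ acts first. By (4) for part of a period, this replaces $O$, up to $Ce^{-Y}\|O\|$, by an element of $\mathcal A_I$ that commutes with the reordered $V_I$. It therefore suffices to treat the reordered circuit.

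Set $N_k=2^k\lceil e^{Y-Y^\gamma/2}\rceil$, and let $S\in\mathcal A_I$ be a Pauli string. To compare $M_{N_k}S$ with $M_{N_{k+1}}S$, replace $U$ by $V_{I_k}$. This unitary acts in dimension $D_k\le e^{C(Y+k)^\beta}$. By Lemma 1 and (5), both averages are close to the infinite-time average under $V_{I_k}$. Including the error (4),

$$\mathbb E\|M_{N_k}S-M_{N_{k+1}}S\|\le\frac{CD_k}{\sqrt{\eta N_k}}+CN_k\,w(2Y+2k).\tag{6}$$

The definition of a regular cell gives $\eta\ge e^{-Y+Y^\gamma-CY^\beta}$. Summing over $k$, we find

$$\mathbb E\|M_{N_0}S-M_\infty S\|\le e^{CY^\beta-Y^\gamma/4}.$$

There are only $2^{|I|}\le e^{CY^\beta}$ strings, so the same bound, with a larger $C$, holds simultaneously over the unit ball of $\mathcal A_I$. If $O$ commutes with $V_I$, then (4) gives $\|M_{N_0}O-O\|\le Ce^{-Y^\gamma/2}\|O\|$. Hence, outside an event of probability $\epsilon_Y$, every such $O$ is close to the exactly conserved operator $M_\infty O$. This proves (a).

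*Model A, part (b).* Set $\omega=e^{Y^\gamma/4}/N_0$, so that $\omega/\eta\le e^{CY^\beta-Y^\gamma/4}$. We claim that, outside probability $\epsilon_Y$, the evolution of $Q_a$ under $V_I$ contains no frequency within $\omega$ of $s_{t'}\pi$. There are two cases.

1. If $a$ and $l$ have opposite parities, $Q_a$ anticommutes with $P_I$. Its frequencies are eigenphase differences between opposite sectors of $P_I$. These move at speed $2$ under $W\mapsto We^{-i\tau P_I}$, so (5) gives the claim.
2. If the parities agree, then $s_{t'}=1-s_t$. Write $Q_a=Q_l(Q_lQ_a)$, where $Q_lQ_a\in\mathcal A_I$. Under $V_I$, the factor $Q_l$ has frequency exactly $s_t\pi$. After cyclic reordering, $V_I$ acts on $\mathcal A_I$ as conjugation by $VW_I$, with $V\in\mathcal A_I$ independent of $W_I$. Lemma 2 gives the claim.

Summing geometric series and using (4), the average in (b) at time $N_0$ is at most $e^{CY^\beta-Y^\gamma/4}$. For $N\ge e^Y$, divide the sum into blocks of length $N_0$. All blocks have the same norm, and the remainder contributes at most $N_0/N$. This proves (b).

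*Model B.* Put $x=e^Y$ and $D=2d$. The string $g_lg_{l+2}\cdots g_r$ commutes with $\mathcal A_I$ and with each $Q_a$ of case 1. On these operators we may therefore drop the end factors of $V_I$, provided we shift the interior angles $J_b$ with $b\equiv l \pmod 2$ by $s_t\pi/2$. Call the resulting unitary $\tilde V\in\mathcal A_I$.

Represent $\mathcal A_I$ on $\mathbb C^D$ by integer matrices $g_b$, with $g_{l+1},g_{l+3},\dots,g_{r-1}$ diagonal. Then $Z=\sum_k2^kg_{l+2k-1}$ has simple spectrum. Let $\tilde V=\sum_jz_j\Pi_j$ have characteristic polynomial $\chi$, and put $Z_j=\operatorname{Tr}Z\Pi_j$. Consider

$$R=\prod_{j\ne k}(z_j^2-z_k^2)\,\chi'(z_j)\chi'(z_k)\,(Z_j-Z_k).$$

We have $\chi'(z_j)Z_j=\operatorname{Tr}[Z\operatorname{adj}(z_j-\tilde V)]$, and $R$ is symmetric in the eigenvalues. So $R$ is an integer polynomial of degree at most $2D^3$ in the entries of $\tilde V$. It is therefore a trigonometric polynomial in at most $2|I|$ angles, with coefficients in $2^{-4|I|D^3}\mathbb Z$. It is nonzero when the angles of $g_{l+1},g_{l+3},\dots$ are generic and all others vanish. Hence $\max|R|\ge2^{-4|I|D^3}$.

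For a trigonometric polynomial $h$ of degree $k$, the set $\{|h|\le v^{2k}\max|h|\}$ has measure at most $Cv$ [17]. Every angle in the cell is uniform on an interval of length at least $\eta_B=\lambda\exp(-xe^{-Y^\gamma})$. Apply the inequality to one angle at a time, with $v=e^{-Y}\eta_B$. Since $D\le e^{CY^\beta}$, we get $|R|\ge e^{-o(x)}$ outside probability $C|I|e^{-Y}$. Any partial product of the factors of $R$ is at most $e^{o(x)}$ in modulus, so

$$|z_j^2-z_k^2|\ge e^{-o(x)},\qquad|Z_j-Z_k|\ge e^{-o(x)}\qquad(j\ne k).\tag{7}$$

Take $N_0=\lceil e^{x/2}\rceil$. The first bound in (7) excludes the frequencies in both cases above, and (b) follows as before.

For (a), apply Lemma 1 to each $g_b$ occurring in $Z$, with $\tau=J_b$. Equation (6) holds with $N_k=2^kN_0$ and with $\eta_B$ in place of $\eta$. It yields $\mathbb E\|M_{N_0}Z-M_\infty Z\|\le e^{-x/4+o(x)}$. By (4) and (7), $M_\infty Z$ is then within $e^{-x/5}$ of $\sum_jZ_j\Pi_j$, outside a further probability $e^{-cx}$. The second bound in (7) puts each $\Pi_j$ within $e^{-x/6}$ of a spectral projection of $M_\infty Z$, which is conserved. The $\Pi_j$ span the elements of $\mathcal A_I$ that commute with $V_I$, so (a) follows. ∎

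In both models $U$ almost surely has simple spectrum. In Model A, the gate on the whole chain has a density on the Ising-symmetric unitaries. In Model B, $R\not\equiv0$ for the whole chain. Each Floquet eigenstate is therefore an eigenvector of $M_\infty O$, and for Hermitian $O$,

$$\sup_n\|O(n)-O\|\le\varepsilon\ \Longrightarrow\ \operatorname{dist}(\langle O\rangle,\operatorname{spec}O)\le\varepsilon\ \text{ in every eigenstate}.\tag{8}$$

**Paramagnets and Spin Glasses:** It remains to locate the cells. Fix $a$, and let $l(u)<a<r(u)$ be the nearest links deeper than $e^u$. Let $\mathcal F_u$ record their positions and types, and the link data between them.

As $u$ increases, an end of type $t$ is replaced at rate $\alpha_t$ by the next deeper link further out. Summing over the alternating links that are passed, the new end has type $t'$ with probability

$$\frac{c_{t'}e^{-\alpha_{t'}u}}{\sum_{t''}c_{t''}e^{-\alpha_{t''}u}}\,[1+O(e^{-\alpha u})].\tag{9}$$

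We need two further facts. The first concerns regularity. Outside probability

$$C\exp(-cY_0^{\beta-\alpha}),\tag{10}$$

for every $z\ge Y_0$ there are links of depth at least $2z$ within distance $z^\beta$ on both sides of $a$. Every $Y$-cell used below lies between $l(\log Y)$ and $r(\log Y)$, so it is then regular if $Y\ge Y_0$.

The second concerns near ties. Suppose $y_a\le e^u$. Call a block $(u,u+B]$ *clean* if each end replaced during it has a depth $y$ such that $y-y^\gamma>e^u$ and no other link in $(l(u+B),r(u+B))$ has depth in $(y-y^\gamma,y]$. Then

$$\mathbb P(\text{not clean}\mid\mathcal F_u)\le C_Be^{-(1-\gamma)u}.\tag{11}$$

Indeed, list the links deeper than $e^u$ outward from $a$. Given their types, the variables $\log y-u$ are independent exponentials with bounded densities. The number listed before one exceeds $B$ has a geometric tail. Failure requires one of these variables to lie within $Ce^{-(1-\gamma)u}$ of another, or of zero. A union bound gives (11).

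*Localization and absence of order.* Suppose $\alpha_{t'}=\alpha$. By (9), with conditional probability bounded below, both ends are replaced during $(u,u+1]$ by links of type $t'$ deeper than $e^{u+2}$. Almost surely, then, $a$ lies in regular $Y$-cells of type $t'$ with arbitrarily large $Y$.

In such a cell, choose minimal projections $\Pi_j$ that commute with $V_I$ and sum to one. Apply (a) and (8) to their partial sums. In any eigenstate, the expectations of these sums rise from $0$ to $1$ while staying within $\epsilon_Y$ of $\{0,1\}$. One increment is therefore at least $1-2\epsilon_Y$, which proves (i).

Part (b) gives $m_t=0$ for every $t\ne t'$. This is the "only if" statement in (ii).

Now let $a$ and $b$ have parity opposite to $t'$, with only $a$ in the cell. Then $Q_aQ_b$ anticommutes with $P_I$, so $\langle Q_aQ_b\rangle^2\le1-\langle P_I\rangle^2\le2\epsilon_Y$. This is the last statement in (ii).

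*Presence of order.* For large $u_0$, require that $a$ and $a\pm2$ have type $t$, and that

$$y_{a\pm1}\le2,\qquad e^{u_0-1}\le y_a\le e^{u_0}<y_{a\pm2}.\tag{12}$$

This has probability at least $ce^{-3\alpha_tu_0}$, and it makes $(a-2,a)$ and $(a,a+2)$ cells. Suppose also that the blocks from $u_0$ to $u_1$ are clean, that at least one end has type $t$ throughout, and that regularity holds with $Y_0=e^{u_0-1}$.

We claim that one current end is always joined to $a$ by a sequence of type-$t$ cells with shared endpoints. This is true at $u_0$. Suppose a joined end $e$ is replaced. If the opposite end has type $t$, it bounds a $y_e$-cell together with $e$. Otherwise the successor of $e$ must have type $t$, and it bounds a $y_e$-cell together with $e$. In both cases cleanliness supplies the required margin, and the claim follows.

Successive replacement depths differ by at least one. The errors $\epsilon_Y$ of all these cells therefore sum to at most some $\epsilon(u_0)$, which tends to zero as $u_0\to\infty$. The product of the cell parities is $Q_aQ_e$, where $e$ is the final joined end. Using (a) for this product and (3) for $Q_e$, we obtain

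$$\|Q_a(n)-(-1)^{s_tn}Q_a\|\le\epsilon(u_0)+Cn\,w(e^{u_1}),\tag{13}$$

outside conditional probability $\epsilon(u_0)$.

Now assume $\Delta=\min_{t'\ne t}(\alpha_{t'}-\alpha_t)>0$. By (9) and (11), a unit block at $u$ is unclean, or produces an end of another type, with probability at most $C(e^{-(1-\gamma)u}+e^{-\Delta u})$. Suppose both ends have type $t$ at $u$, with $u$ and $\Delta u$ large. Multiplying over blocks, neither failure ever occurs with probability at least

$$\exp[-C(1+e^{-\Delta u}/\Delta)].\tag{14}$$

Combine (12) with (14) and subtract (10). For large $u_0$ this leaves an event $\mathcal E_a$ of positive probability, on which (13) holds for every $u_1$. Taking $L\to\infty$ and then $u_1\to\infty$ proves (1), and hence $m_t>0$.

On $\mathcal E_a$, each end bounds a cell with its successor, so every end is joined to $a$. On $\mathcal E_a\cap\mathcal E_b$, the deepest link between $a$ and $b$ is an end for both. Thus $Q_aQ_b$ is a product of cell parities with small total error, and (8) applies to it. The link data are independent, so $\mathbb P(\mathcal E_a\cap\mathcal E_b)\to\mathbb P(\mathcal E_a)^2$ as $|a-b|\to\infty$. This proves (2) and completes (ii).

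On $\mathcal E_a$ the cells to the right of $a$ suffice, so (1) also holds on a half-line. There the string $Q_a$ is a local operator. This gives permanent period doubling at the edge of the 0π-PM.

**Phase Transitions:** Let $\alpha_t=\alpha$ and $\alpha_{t'}=\alpha(1+\delta)$, and define

$$q(u)=\frac{c_{t'}e^{-\alpha\delta u}}{c_t+c_{t'}e^{-\alpha\delta u}} .$$

Fix a block length $B\ge2$. By (9), for large $u$ and small $\delta$, the end types in $(u,u+B]$ are within total variation $o(1)$ of a homogeneous Markov process. In it, each end of type $t$ or $t'$ is redrawn at rate $\alpha$. The new type is $t'$ with probability $v=q(u)$, and $t$ otherwise. The other two types disappear at rates above $\alpha$ and never return.

Stop this process when both ends have type $t'$. On the states $tt$ and $tt'$ its generator is

$$\alpha\begin{pmatrix}-2v&2v\\ 1-v&-1\end{pmatrix}.$$

The eigenvalues are $-\alpha\theta(v)$ and $-\alpha\theta_+(v)$, where $\theta<\theta_+$ solve

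$$\theta^2-(1+2v)\theta+2v^2=0 .$$

We have $\theta_+-\theta\ge1$ and $\theta(v)\le\theta(q)<1$. The slow exponential enters the $tt\to tt$ probability with weight $(1-\theta)/(\theta_+-\theta)$, which is bounded below, and the fast one has nonnegative weight.

Together with (11), this gives two estimates conditional on $\mathcal F_u$. They hold once $u$ is large and $\delta$ is small, depending on $B$, with a constant $C$ independent of $B$.

1. Starting from $tt$, the block is clean, always retains an end of type $t$, and finishes in $tt$, with probability at least $C^{-1}e^{-\alpha\theta(v)B}$.
2. Starting from any state, the block is clean and visits $t't'$ by time $u+B-1$, except with probability at most $Ce^{-\alpha\theta(v)B}$.

In the second event, $a$ lies in a $Y$-cell of type $t'$, with $Y=\min(y_l,y_r,e^{u+B})$.

Define $u_*$ by $w(e^{u_*})=1/N$, and put $u_0=\sqrt{u_*}$. For a lower bound on $m_t(N)$, impose (12), multiply the first estimate over blocks until $u_1\ge u_*+1$, and use (13).

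For an upper bound, multiply the second estimate over blocks from $\max(u_0,\log y_a)$ to $u_*$, and use (b). The delayed start costs only a factor $O(u_*)$, because $\mathbb P(\log y_a>u)\le e^{-\alpha u}$ and $\theta<1$.

In both bounds, the errors (10) and $\epsilon_Y$ are at most $C\exp(-ce^{c\sqrt{u_*}})$, which is negligible. The block constants change the logarithm by $O(u_*/B)$. Since $B$ is arbitrary,

$$\log m_t(N)=-\alpha\int_0^{u_*}\theta(q(u))\,du+o(u_*)\tag{15}$$

as $u_*\to\infty$ and $\delta\to0$. At $\delta=0$ this is (iii).

For (iv), take $u_*=\zeta/\delta$ with $\zeta$ large and fixed. The upper bound in (15) also bounds $m_t$, since (b) holds at all later times. The lower bound extends to infinite time by (14), at a cost $O(e^{-\alpha\zeta})/\delta+O(1)$ in the logarithm. Since $dq/du=-\alpha\delta\,q(1-q)$,

$$\alpha\int_0^\infty\theta(q(u))\,du=\frac{K(q)}{\delta}.$$

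Letting $\delta\to0$ and then $\zeta\to\infty$ completes the proof. ∎

**Summary and open questions:** The four phases proposed in Ref. [1] exist at infinite time in interacting chains with sufficiently broad disorder, and the heaviest tail selects the phase. All six boundaries between pairs of phases are direct transitions. The chain is localized on them in the sense of (i), and their leading singularities do not depend on the interaction strength. The conjecture of an intervening thermal phase [9] therefore cannot hold for all disorder distributions.

The proof needs $\alpha<1$, so that the number of states reached in time $N$ is $N^{o(1)}$. It also needs weak links to attenuate the interactions that cross them. It does not cover the log-normal or box disorder with uniform interactions studied in Ref. [1], where a thermal phase may well intervene. It remains open whether such a phase appears as soon as $\alpha>1$, and what the exponents are where three or four phases meet.
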